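\documentclass[aps,prl,twocolumn,showpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Complete Landau-Zener Bloch oscillations with exactly flat bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloch oscillations are interrupted by halts when Landau-Zener (LZ) tunneling feeds a wave packet into a nearly flat band. The known scheme bends that band in order to release the packet, which therefore creeps during the halt. We show that no bending is needed. For every dc field $F$ and every integer $m\ge1$ we prove that there is a network with one dispersive and $m$ exactly flat bands in which tunneling across an open gap has probability one. Its hoppings are real and reach neighboring cells only. A Bloch wave spends one Bloch period in the dispersive band and $m$ periods in the flat ones, and every initial state revives exactly after $m+1$ periods. In a weak field a packet travels a distance of order $1/F$, returns, and stands still for a fraction $m/(m+1)$ of the cycle. The creep vanishes with the field, and is $O(F^{5/3})$ for the sawtooth chain, $m=1$.
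\end{abstract}
\pacs{67.85.-d, 37.10.Jk, 03.65.Ge, 03.65.Vf} \maketitle

A constant force drives a wave in a periodic potential through the Brillouin zone, so that its trajectory traces out the dispersion law. These Bloch oscillations have been seen with ultracold atoms \cite{dahan} and with light in waveguide arrays \cite{morandotti}. Where two bands approach each other, Landau-Zener (LZ) tunneling \cite{zener} splits the wave, and the parts reassemble only for tuned parameters \cite{breid,dreisow}.

Flat band (FB) networks possess bands with zero group velocity, together with compact localized eigenstates (CLS) \cite{tasaki,flach14,review}. One of the simplest is the sawtooth chain \cite{huber}, which has been built from photonic waveguides \cite{weimann}. Khomeriki and Flach \cite{kf} discovered that a FB can interrupt a Bloch oscillation. They perturbed the diamond chain with a magnetic flux and a transversal field, tuned so that the gaps close. A packet then alternates between a fast scan and a near halt, which lasts for one of three Bloch periods. However, the perturbation which releases the packet also destroys the flatness. We will see that a better release then means a larger creep during the halt.

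Later work carried LZ Bloch oscillations over to non-Hermitian chains \cite{parkavi} and to two-dimensional FB lattices \cite{kolovsky,ye,wang}. Closest to us, Long and Liu \cite{long} studied tunneling out of an exactly flat band near a quadratic touching point. They found that the relevant momenta scale with the cube root of the field, and evaluated the tunneling probability numerically. Without FBs, perfect tunneling across a gap is known for a single twisted LZ sweep \cite{berry,takayoshi}, exact revivals are known for two-band lattices \cite{breid}, and crystal symmetries can multiply the Bloch period \cite{holler}.

This leaves open whether an exactly flat band can be filled and emptied completely by a static field, and how long the halt can last. We prove that the transfer can be made complete at every field strength, with a stay of any prescribed number of Bloch periods in the FBs. Neither a flux nor a transversal field is used. The result follows from a stronger one: FB networks realize all return amplitudes which unitarity permits. We then bound the motion of a wave packet in a weak field. The only design parameters are site positions, site energies and real hoppings, which are the natural ones for waveguide arrays.

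We consider a chain with $N$ sites per unit cell. The site $(n,j)$ is located at $X=n+x_j$, with distinct $x_j\in[0,1)$, and is assigned a weight $\rho_j>0$, with $\sum_j\rho_j=1$. The Hamiltonian is
\begin{gather}
\hat H=\hat H_h-F\hat X,\qquad \hat H_h=J\sum_n|w_n\rangle\langle w_n|,\label{H}\\
|w_n\rangle=\sum_j\sqrt{\rho_j}\,\big[(1-x_j)|n,j\rangle+x_j|n-1,j\rangle\big].\nonumber
\end{gather}
Here $F>0$ is the dc field, and $T=2\pi/F$ is the Bloch period. We take $J>0$, since complex conjugation combined with a reflection reverses its sign. The form of $\hat H_h$ is Tasaki's cell construction \cite{tasaki}. The additional ingredient is that the hoppings are tied to the positions: each site is shared between the two nearest integer points by linear interpolation.

For the vector $\psi(k)$ with components $\psi_j=\sum_n\psi_{n,j}e^{-ik(n+x_j)}$ the Schr\"odinger equation becomes
\begin{gather}
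i(\partial_t+F\partial_k)\psi=J\,ww^\dagger\psi,\label{S}\\
w_j(k)=\sqrt{\rho_j}\,z(k,x_j),\quad z(k,x)=e^{-ikx}(1-x+xe^{ik}).\nonumber
\end{gather}
Under $k\to k+2\pi$ both $\psi$ and $w$ are multiplied by $D={\rm diag}(e^{-2\pi ix_j})$.

The matrix $ww^\dagger$ has rank one. At $F=0$ there are thus $N-1$ exactly flat bands at zero energy, and one band $J\varepsilon(k)$ with
\begin{equation}
\varepsilon=|w|^2=c^2+\Delta s^2,\qquad \Delta=\sum_j\rho_j(2x_j-1)^2.\label{band}
\end{equation}
Throughout, $c=\cos(k/2)$ and $s=\sin(k/2)$. For $N\ge2$ we have $0<\Delta<1$, so that this band is dispersive and a gap $J\Delta$ separates it from the FBs. If $x_1=0$, then for each $j\ge2$ the three-site state
\begin{equation}
\sqrt{\rho_1}\,|n,j\rangle-\sqrt{\rho_j}\,\big[(1-x_j)|n,1\rangle+x_j|n+1,1\rangle\big]
\end{equation}
is orthogonal to all $|w_{n'}\rangle$, and is a CLS. The case $N=2$, $x_1=0$ is a sawtooth chain with apex sites $j=1$ and base sites $j=2$.

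We now switch on the field. Let $G(k,k')$ be the unitary propagator of
\begin{equation}
iF\varphi'=J\,ww^\dagger\varphi,\label{ode}
\end{equation}
where the prime on a function denotes $\partial_k$. By \eqref{S}, one Bloch period multiplies $\psi(k)$ by $M(k)=D^{-1}G(k+2\pi,k)$. We write $M=M(0)$. From $G(k+2\pi,k'+2\pi)=DG(k,k')D^{-1}$ we get
\begin{equation}
\begin{gathered}
M(k)=G(k,0)\,M\,G(k,0)^{-1},\\
M^l=D^{-l}G(2\pi l,0).
\end{gathered}\label{conj}
\end{equation}
The dispersive Bloch state at the zone center is the unit vector $g=w(0)$. Its return amplitudes are
\begin{equation}
A_l=g^\dagger M^lg=w(2\pi l)^\dagger G(2\pi l,0)\,w(0).\label{A}
\end{equation}
The FB population after $l$ periods is $1-|A_l|^2$. In particular, $1-|A_1|^2$ is the LZ probability for one full passage through the zone.

Fix $m\ge1$ and put $\mathbf A=(A_1,\dots,A_m)$. For any unitary $M$, the spectral theorem places $\mathbf A$ in the compact convex set $\mathcal K\subset\mathbb C^m$ of moment vectors
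\begin{equation}
\mu_l=\int e^{2\pi ilx}\,d\sigma(x),\qquad l=1,\dots,m,\label{mom}
\end{equation}
of probability measures $\sigma$ on the circle $\mathbb R/\mathbb Z$. Our first result is that flatness imposes no further restriction.

\emph{For all $J,F>0$ and every $\boldsymbol\mu\in\mathcal K$ there is a network \eqref{H} with $N\le m+1$ and $\mathbf A=\boldsymbol\mu$. For interior points of $\mathcal K$, which include $\boldsymbol\mu=0$, it has $N=m+1$ and can be chosen with $x_1=0$.}

The proof is topological. Related reasoning is used for inverse eigenvalue problems \cite{friedland} and for zeros of Loschmidt amplitudes \cite{vajna}. There are three steps.

First, we encode a network by the measure $\rho=\sum_j\rho_j\delta_{x_j}$ on the circle. The Dyson series for \eqref{A} is
\begin{gather}
A_l=\sum_{p\ge0}\Big(\frac{J}{iF}\Big)^p\int d^pk\;K(2\pi l,k_p)\cdots K(k_1,0),\nonumber\\
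K(k,k')=\int\overline{z(k,x)}\,z(k',x)\,d\rho(x),\label{dyson}
\end{gather}
with $0<k_1<\dots<k_p<2\pi l$. Since $z(k,0)=z(k,1)=1$, the function $z(k,\cdot)$ is continuous on the circle. Since $|z|\le1$, the $p$th term is bounded by $(2\pi lJ/F)^p/p!$. By dominated convergence, $\mathbf A(J,\rho)$ is jointly continuous in $J\ge0$ and $\rho$, with weak convergence of measures. Hence nothing singular happens when two sites merge, when a weight vanishes, or when a site crosses into the next cell. At $J=0$ the amplitudes $A_l$ are the moments \eqref{mom} of $\rho$ itself.

Second, we use Carath\'eodory's description of the boundary $\partial\mathcal K$ \cite{cara}: the map \eqref{mom} is a homeomorphism from the measures with at most $m$ atoms onto $\partial\mathcal K$. We recall why. A supporting hyperplane at $\boldsymbol\mu\in\partial\mathcal K$ gives a nonzero, nonnegative trigonometric polynomial of degree at most $m$, whose integral vanishes for every $\sigma$ with moments $\boldsymbol\mu$. It has at most $m$ zeros. These carry $\sigma$, and the weights are fixed by a Vandermonde system. Conversely, a measure with at most $m$ atoms $x_j$ annihilates $\prod_j\sin^2\pi(x-x_j)$, so its moments lie on $\partial\mathcal K$. Such measures form a compact set, and therefore the inverse map $\boldsymbol\mu\mapsto\sigma_{\boldsymbol\mu}$ is continuous. The uniform measure is not atomic, so $0$ is an interior point.

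Third, we deform the map $\boldsymbol\mu\mapsto\mathbf A(0,\sigma_{\boldsymbol\mu})$, which is the identity on $\partial\mathcal K$, in two stages:
\begin{align}
&\mathbf A(rJ,\sigma_{\boldsymbol\mu}),&&0\le r\le1,\label{stage1}\\
&\mathbf A\big(J,(1-r)\sigma_{\boldsymbol\mu}+r\delta_0\big),&&0\le r\le1.\label{stage2}
\end{align}
The final map does not depend on $\boldsymbol\mu$, so the sphere $\partial\mathcal K$ has been contracted to a point. Suppose that an interior point of $\mathcal K$ were never crossed. Radial projection from it would contract the sphere within itself, which Brouwer's no-retraction theorem forbids. Hence every interior point is attained.

If $N\le m$, then $M$ has at most $m$ eigenvalues and $\mathbf A\in\partial\mathcal K$ by the second step. Interior points are therefore attained only during stage \eqref{stage2}, by networks with $m+1$ distinct sites, one of them at $x=0$. The values taken during that stage form a compact set, which consequently contains $\partial\mathcal K$ as well. This completes the proof.

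From now on we take $N=m+1$ and
\begin{equation}
A_1=A_2=\dots=A_m=0.\label{tune}
\end{equation}
Then $g,Mg,\dots,M^mg$ is an orthonormal basis, and its last $m$ members span the FBs at $k=0$. The vector $M^{m+1}g$ is orthogonal to these $m$ members, again by \eqref{tune}, so it equals $e^{i\theta}g$ for some real $\theta$. It follows that $M^{m+1}=e^{i\theta}$. By \eqref{conj} the same is true of every $M(k)$, and thus
\begin{equation}
e^{-i\hat H(m+1)T}=e^{i\theta}\,\hat 1.\label{revival}
\end{equation}
The dispersive state tunnels into the FBs with probability one, is found there at $m$ consecutive passages of the zone center, and tunnels back with probability one. Every initial state, including a single CLS, revives exactly, so that no error accumulates from cycle to cycle. The number of bands is minimal, because \eqref{tune} produces $m+1$ orthonormal vectors in any lattice. For $m=1$ the network is a sawtooth chain.

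These statements hold at any field. To obtain a large excursion followed by a halt we turn to weak fields, and set $J=1$, $F\le1$. Let $\chi(k)=G(k,0)g$. Choose a smooth envelope $f$ supported in $|k|\le\kappa<\pi$, with $\int|f|^2dk=2\pi$. Then
\begin{equation}
\psi(k,t)=f(k-Ft)\,\chi(k),\qquad|k-Ft|\le\pi,\label{packet}
\end{equation}
is an exact normalized solution of \eqref{S}. Fix a margin $\delta\in(\kappa,\pi)$. We call $|Ft|\le\pi-\delta$ the scan and $\pi+\delta\le Ft\le(2m+1)\pi-\delta$ the halt. Both repeat with period $(m+1)T$. Our second result holds for every solution of \eqref{tune}. The constants in $O(\cdot)$ depend only on $f$, $\delta$ and $m$.

\emph{With an absolute constant $C_0>0$, the gap obeys}
\begin{equation}
C_0F^{2/3}\le\Delta\le(4\pi F)^{2/3}.\label{gap}
\end{equation}
\emph{There is a time-independent $X_0$ such that during the scan}
\begin{equation}
\langle\hat X\rangle=X_0+\int\frac{dk}{2\pi F}|f(k-Ft)|^2\varepsilon(k)+O(F^{5/3}).\label{scan}
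\end{equation}
\emph{For any times $t,t'$ of the halt,}
\begin{gather}
\sum_{n,j}\big||\psi_{n,j}(t)|^2-|\psi_{n,j}(t')|^2\big|=O(F^{1/3}),\label{frozen}\\
\langle\hat X\rangle=X_0+O(F^{\gamma}).\label{halt}
\end{gather}
\emph{Here $\gamma=5/3$ if $Ft$ is at least $\delta$ away from all odd multiples of $\pi$, which covers the whole halt for $m=1$. Otherwise $\gamma=5/12$.}

For small $\kappa$ and $\delta$ the packet thus runs about $1/F$ cells in one direction and comes back. Its entire density profile then stays frozen for a fraction of the cycle which approaches $m/(m+1)$.

To derive these bounds we write $w=\zeta u$, where $|\zeta|^2=\varepsilon$ and the unit vector $u$ is in the gauge $u^\dagger u'=0$. The FB projector is $Q=1-uu^\dagger$, and the dispersive amplitude is $a=u^\dagger\chi$. Note that $|a(2\pi l)|=|A_l|$. Energy conservation, with $X_0=-\langle\hat H\rangle/F$, gives the exact relation
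\begin{equation}
\langle\hat X\rangle=X_0+\int\frac{dk}{2\pi F}|f(k-Ft)|^2\,\varepsilon\,|a|^2.\label{energy}
\end{equation}
We control $a$ by the integration by parts familiar from the adiabatic theorem \cite{kato}, keeping track of the small gap.

Put $\xi={\rm diag}(2x_j-1)$ and $R=e^{-ik\xi/2}$, so that $\|\xi\|\le1$ and $|\xi g|^2=\Delta$. Direct differentiation yields
\begin{equation}
\begin{gathered}
w=R(c+is\xi)g,\qquad w'=-\tfrac s2R(1-\xi^2)g,\\
w''+\tfrac14w=\tfrac14R\,[c\xi+is(2-\xi^2)]\,\xi g.
\end{gathered}\label{w}
\end{equation}
Consequently
\begin{equation}
|w'|^2\le\tfrac14s^2(1-\Delta),\qquad|w''+\tfrac14w|\le\tfrac12\sqrt\Delta.\label{wb}
\end{equation}
We have $\varepsilon^2|u'|^2=\varepsilon|w'|^2-|w^\dagger w'|^2$ and $|w^\dagger w'|\ge|\varepsilon'|/2=|sc|(1-\Delta)/2$. Since $\varepsilon-c^2(1-\Delta)=\Delta$, this gives
\begin{equation}
|u'|\le|s|\sqrt\Delta/(2\varepsilon).\label{u1}
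\end{equation}
Next, $Qw''=2\zeta'u'+\zeta Qu''$, where $|\zeta'|\le|w'|\le\frac12$ and $|Qw''|\le\frac12\sqrt\Delta$. Using $\Delta\le\varepsilon\le1$ we find $|Qu''|\le\sqrt\Delta\,\varepsilon^{-3/2}$ and $|u^\dagger u''|=|u'|^2\le\frac14\sqrt\Delta\,\varepsilon^{-3/2}$. As $|\varepsilon'|\le\sqrt\varepsilon$, the vector $v=u'/\varepsilon$ satisfies
\begin{equation}
|v'|\le2\sqrt\Delta\,\varepsilon^{-5/2},\qquad v(2\pi l)=0.\label{v}
\end{equation}
For a unit solution $\varphi$ of \eqref{ode} define $b=u^\dagger\varphi+iFv^\dagger\varphi$. Flatness makes $\varphi'$ parallel to $u$, so that $v^\dagger\varphi'=0$ and
\begin{equation}
b'=-i(\varepsilon/F)\,b+iF\,v'^\dagger\varphi.\label{b}
\end{equation}
On any interval, $|b|$ therefore changes by at most $F\int|v'|\,dk$.

For $\varphi=\chi$, $|b|$ falls from $1$ to $0$ on $[0,2\pi]$. Hence
\begin{equation}
1\le2F\int_0^{2\pi}\frac{dk}{\varepsilon^2}=\frac{2\pi F(1+\Delta)}{\Delta^{3/2}}\le\frac{4\pi F}{\Delta^{3/2}},
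\end{equation}
which is the upper bound in \eqref{gap}.

Now let $\varphi$ lie in the FBs at $2\pi l$, and let $|k-2\pi l|<\pi$. Both $|b(k)|$ and $F|v(k)|$ are bounded by $F|\int_{2\pi l}^k|v'||$. We insert $\varepsilon\ge c^2$ into \eqref{v} and use $\int_0^q\sec^5(q'/2)\,dq'\le2\sec^4(q/2)$ for $0\le q<\pi$. The outcome is
\begin{equation}
|u^\dagger\varphi|\le\beta(k)\equiv8F\sqrt\Delta/c^4\le19F^{4/3}/c^4.\label{beta}
\end{equation}
This applies to $\chi$ for $l=1,\dots,m$. For $l=0$ it applies to every unit solution orthogonal to $\chi$, and so bounds the component of $u$ orthogonal to $\chi$. Thus
\begin{equation}
\begin{aligned}
1-|a|^2&\le\beta^2,&&|k|<\pi,\\
|a|^2&\le\beta^2,&&\pi<k<(2m+1)\pi.
\end{aligned}\label{pop}
\end{equation}
Substitution into \eqref{energy} proves \eqref{scan}, and \eqref{halt} with $\gamma=5/3$. The bound also shows that the packet can be prepared in the unperturbed FBs: at $t=T$, projecting onto them changes it by only $O(F^{4/3})$ in norm.

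For the lower bound in \eqref{gap}, suppose that $\eta=\sqrt\Delta/F^{1/3}\le1$. The unit vector $h=Rg$ obeys $|w-ch|\le\sqrt\Delta$ and $|h'|=\sqrt\Delta/2$. At $k_\pm=\pi\pm F^{1/3}$ we have $\beta=O(\eta)$, and $u=h+O(\eta)$ up to a phase. Between these points
\begin{equation}
|(ww^\dagger-c^2)h|\le2|c|\sqrt\Delta+\Delta=O(\eta F^{2/3}).
\end{equation}
By Duhamel's formula, $h\exp(-i\int c^2dk/F)$ then approximates a solution of \eqref{ode} on $[k_-,k_+]$ to within $O(\eta)$. The first line of \eqref{pop}, taken at $k_-$, therefore implies $|a(k_+)|=1-O(\eta)$. The second line gives $|a(k_+)|=O(\eta)$. Hence $\eta$ is bounded below by an absolute constant.

It remains to show that the profile is frozen. Since $ww^\dagger Q=0$, a constant vector $d$ satisfies $\partial_k[G(k_1,k)Qd]=G(k_1,k)Q'd$. Therefore
\begin{equation}
\begin{gathered}
|G(k,k_1)Q(k_1)d-Q(k)d|\le\Big|\int_{k_1}^k|Q'd|\Big|,\\
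|Q'd|\le|u'^\dagger d|+|u^\dagger d|\,|u'|.
\end{gathered}\label{duh}
\end{equation}
The same integral bounds $|Q(k)d-Q(k_1)d|$. Take $k_1=2\pi l$ with $1\le l\le m$, and $d=\chi(k_1)=Q(k_1)d$. Then \eqref{u1} shows that
\begin{equation}
\chi(k)=\chi(2\pi l)+O(\sqrt\Delta)\label{const}
\end{equation}
for $|k-2\pi l|\le\pi-(\delta-\kappa)$. For $m=1$ this covers the whole halt.

For $m\ge2$ the halted packet also crosses the narrow gap at $k_*=(2l+1)\pi$, $1\le l<m$. It does so in a state which is almost decoupled from the dispersive band, much like a dephased excitation in an atomic frequency comb memory \cite{afzelius}. To prove this, let $L$ be an $(m-1)$-dimensional space orthogonal to $w(k_*)$ and $w'(k_*)$, and let $d\in L$ be a unit vector. The function $y=d^\dagger w$ has $y(k_*)=y'(k_*)=0$ and $|y''+y/4|\le\sqrt\Delta/2$. Solving this driven oscillator equation for $q=|k-k_*|\le\pi$ gives
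\begin{equation}
|y|\le\tfrac14\sqrt\Delta\,q^2,\qquad|y'|\le\tfrac12\sqrt\Delta\,q.
\end{equation}
We have $q\le\pi\sqrt\varepsilon$, $y=\zeta d^\dagger u$ and $y'=\zeta'd^\dagger u+\zeta d^\dagger u'$. It follows that $d^\dagger u=O(\sqrt{\Delta\varepsilon})$ and $d^\dagger u'=O(\sqrt\Delta)$. With \eqref{u1} and \eqref{duh} we obtain $Q'd=O(\sqrt\Delta)$, and
\begin{equation}
G(k,k_1)d=d+O(\sqrt\Delta)\label{dark}
\end{equation}
on the whole interval from $k_1=2\pi l$ to $k_2=k_1+2\pi$.

The vectors $u(k_1)$ and $G(k_1,k_2)u(k_2)$ are orthonormal, because their overlap has modulus $|A_1|$. Their orthogonal complement $E$ has dimension $m-1$, and contains $\chi(k_1)$ because $A_l=A_{l+1}=0$. By the bound on $d^\dagger u$ and by \eqref{dark}, each unit $d\in L$ has overlap $O(\sqrt\Delta)$ with both vectors, so it lies within $O(\sqrt\Delta)$ of $E$. The largest angle between two subspaces of equal dimension is symmetric in them. Hence $\chi(k_1)$ lies within $O(\sqrt\Delta)$ of $L$. By \eqref{dark}, both \eqref{const} and $a=O(\sqrt\Delta)$ hold on all of $[k_1,k_2]$.

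Joining the intervals, we see that during the halt \eqref{packet} differs from $f(k-Ft)\chi(2\pi)$ by $O(\sqrt\Delta)=O(F^{1/3})$ in norm. The site amplitudes of the latter state depend on time only through the phases $e^{iFt(n+x_j)}$. This proves \eqref{frozen}. Finally, $a=O(\sqrt\Delta)$ and \eqref{pop} combine to
\begin{equation}
\varepsilon|a|^2=O\big(\Delta\,(c^2+\Delta)\min\{1,F^2/c^8\}\big).
\end{equation}
Splitting the zone at $|c|=F^{1/4}$, we find that the integral of this expression is $O(\Delta F^{3/4})=O(F^{17/12})$. Equation \eqref{energy} then gives \eqref{halt} with $\gamma=5/12$, and the proof is complete.

Let us compare with the gapless diamond chain of Ref.~\cite{kf}, with hopping phase $\phi$ and transversal field $\sqrt2\sin\phi$. This comparison is a leading-order estimate for small $\phi$ and $F$, and is not used in the proofs. Near $k=\pi$ the two unperturbed dispersive branches have slopes $\pm\sqrt2$, and the CLS couples to them with strengths $2\phi$ and $0$. The LZ formula leaves a fraction $P=\exp(-4\sqrt2\,\pi\phi^2/F)$ of the packet behind at each release. Away from $k=\pi$ the perturbed FB has the dispersion $\sqrt2\,\phi^2\tan(k/2)$, up to sign. Between $k=-\pi/2$ and $k=\pi/2$ the halted packet therefore creeps by $\ell=2\sqrt2\,\phi^2/F$ cells, so that
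\begin{equation}
P\simeq e^{-2\pi\ell}.
\end{equation}
Leaving less than $10^{-3}$ behind costs more than one cell of creep, however weak the field. In the sawtooth chain with \eqref{tune} we have instead $P=0$ and $\ell=O(F^{5/3})$. With three bands, as in the diamond chain, the network \eqref{H} halts for two thirds of the cycle rather than one third.

Exact flatness is thus compatible with complete LZ tunneling, exact revivals and arbitrarily long halts, all in a static lattice. Other choices of $\boldsymbol\mu$ turn the same networks into beam splitters with prescribed return amplitudes over $m$ Bloch periods. The proof does not give the tuned parameters in closed form. They depend on $F/J$ and solve $2m$ real equations in $2m$ unknowns, which for the sawtooth chain are one weight and one position. How the halt responds to disorder and to interactions remains to be explored.

\end{document}
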